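\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\db}{\,\mathrm d\mathfrak b}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\mathbf P}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Diffusive limit of the VPB system with large data]{Diffusive Limit of the Vlasov--Poisson--Boltzmann System with Large Data for the Full Range of Cutoff Potentials}
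\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incompressible Navier--Stokes--Fourier--Poisson limit of the Vlasov--Poisson--Boltzmann system in $\R^3$ is known for small fluctuations. We remove the smallness assumption for all cutoff potentials $-3<\gamma\le1$. The initial fluctuation may be arbitrarily large and ill prepared. For small Knudsen number $\e$, the kinetic solution exists on any compact interval on which the fluid solution is regular, and it is global whenever the fluid solution is. It converges strongly in $L^2_tW^{1,6}_x$ at the rate $\e^{1/2}$, which is sharp for ill-prepared data. The data lie in $H^2_{x,v}\cap L^\infty_{x,v}$ with an arbitrarily weak Gaussian weight. No $W^{2,\infty}_{x,v}$ bound and no neutrality condition are needed. The proof combines an energy inequality of Serrin type with the Klein--Gordon dispersion of plasma oscillations.
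\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}

In the diffusive scaling, electrons moving through a uniform ion background obey the Vlasov--Poisson--Boltzmann (VPB) system
\begin{equation}\label{VPB}
\e\pt_tF+v\cdot\nabla_xF-\e\nabla_x\phi\cdot\nabla_vF=\frac1\e Q(F,F),\qquad -\e\Delta_x\phi=\int_{\R^3}F\,\dd v-1 .
\end{equation}
Here $(x,v)\in\R^3\times\R^3$ and $\e\in(0,1]$ is the Knudsen number. The collision operator is
\[
Q(f,h)=\int_{\R^3\times\mathbb S^2}\big[f(v')h(v_*')-f(v)h(v_*)\big]\db,\qquad
\dd\mathfrak b=|v-v_*|^\gamma q_0\Big(\frac{|(v-v_*)\cdot\omega|}{|v-v_*|}\Big)\dd\omega\,\dd v_*,
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v'_*=v+v_*-v'$. We assume $-3<\gamma\le1$ and Grad's cutoff condition $0<q_0(r)\le Cr$ for a.e.\ $r\in(0,1]$.

For $\e=1$, global solutions near a Maxwellian were constructed by Guo \cite{Guo02} for hard spheres, by Duan, Yang and Zhao \cite{DYZ1,DYZ2} for $\gamma\ge-2$, and by Xiao, Xiong and Zhao \cite{XXZ} for all soft potentials without a neutrality condition.

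As $\e\to0$, the expected limit is the incompressible Navier--Stokes--Fourier--Poisson (NSFP) system; see \cite{AS} for the setting of renormalized solutions. For strong solutions the limit was justified in \cite{GJL,GZW}, and with a rate and a description of the initial layer by Li, Yang and Zhong \cite{LYZ}. Wu, Zhou and Li \cite{WZL} reached the whole range $-3<\gamma\le1$. They obtain weak convergence for small neutral data in weighted $H^2_{x,v}\cap W^{2,\infty}_{x,v}$ spaces. Later work treats non-cutoff kernels \cite{XZL}, the modified VPB system with hard potentials \cite{LZ}, and the non-cutoff Vlasov--Maxwell--Boltzmann system \cite{LXZ}. These results on strong solutions all concern small fluctuations.

For a neutral gas of hard spheres, Gallagher and Tristani \cite{GT} showed that smallness is unnecessary: the kinetic solution lives as long as the fluid one. See \cite{GL,CGT} for extensions. That argument rests on a spectral gap and on a fixed point for the Duhamel formula. Here soft potentials have no gap, and the force term loses a velocity derivative. We prove the large-data theorem for \eqref{VPB} by an energy method. To our knowledge it is new for every $\gamma$, including hard spheres.

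\subsection{Notations}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\e$ and $t$. We set $\pt^\alpha_\beta=\pt_x^\alpha\pt_v^\beta$, $\nabla=\nabla_x$, $\jv=(1+|v|^2)^{1/2}$ and $\gamma_-=\max\{-\gamma,0\}$. Single bars denote norms in $v$, and $\|\cdot\|$ is the norm of $L^2_x$ or $L^2_{x,v}$. The Fourier transform in $x$ is $\hat f(\xi)$. The Leray projection is $\cP$, and $\cP^\perp=I-\cP$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\nu=\int\mu(v_*)\db\sim\jv^\gamma$. Put
\[
\cL g=-Q(\mu,g)-Q(g,\mu)=\nu g-\mathcal Kg .
\]
The moments and the macroscopic projection of $g$ are
\[
(\rho,u,\theta)=\int\Big(1,v,\frac{|v|^2}3-1\Big)g\,\dd v,\qquad
\bP g=\Big(\rho+u\cdot v+\theta\frac{|v|^2-3}2\Big)\mu .
\]
We write $p=\bP g$ and $n=g-p$. With $A=v\otimes v-\frac13|v|^2I$ and $B=\frac12(|v|^2-5)v$, the stress and the heat flux are $\Pi=\int An\,\dd v$ and $J=\int Bn\,\dd v$.

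The operator $L=\mu^{-1/2}\cL\mu^{1/2}$ is symmetric on $L^2_v$. We use its classical coercivity (see \cite{Guo03} for $\gamma<0$): if $P_L$ is the orthogonal projection onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$, then
\begin{equation}\label{coer}
\langle Lf,f\rangle_{L^2_v}\ge\sigma_0|\nu^{1/2}(I-P_L)f|_{L^2}^2,\qquad\sigma_0>0 .
\end{equation}

\subsection{Main Results}

Set $F=\mu+\e g$ and $E=-\nabla\phi$. Thus $g=\sqrt\mu f^\e$ in the notation of \cite{WZL}. Then \eqref{VPB} becomes
\begin{equation}\label{eq:g}
\pt_tg+\frac1\e v\cdot\nabla g-\frac1\e E\cdot v\mu+\frac1{\e^2}\cL g=\frac1\e Q(g,g)-E\cdot\nabla_vg,\qquad E=\nabla\Delta^{-1}\rho,\qquad g|_{t=0}=g_0 .
\end{equation}
We write $U=(\rho,u,\theta,E)$. The NSFP system for $\bar U=(\bar\rho,\bar u,\bar\theta,\bar E)$ is
\begin{equation}\label{NSFP}
\left\{\begin{aligned}
&\pt_t\bar u+\bar u\cdot\nabla\bar u-\lambda\Delta\bar u+\nabla\bar P=\bar\rho\nabla\bar\theta,\qquad\nabla\cdot\bar u=0,\\
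&(\pt_t+\bar u\cdot\nabla)\big(\tfrac32\bar\theta-\bar\rho\big)-\tfrac52\kappa\Delta\bar\theta=0,\\
&\Delta(\bar\rho+\bar\theta)=\bar\rho,\qquad\bar E=\nabla(\bar\rho+\bar\theta),
\end{aligned}\right.
\end{equation}
where $\lambda,\kappa>0$ are the usual transport coefficients, recalled in Section \ref{sec:limit}. Only the \emph{slow variables}
\[
Y=(w,z):=\big(\cP u,\ \tfrac32\theta-\rho\big)
\]
can be prescribed initially in \eqref{NSFP}. For $\bar Y_0\in H^1$ with $\nabla\cdot\bar w_0=0$, there is a unique maximal solution $\bar Y\in C([0,T^*);H^1)\cap L^2_{loc}([0,T^*);H^2)$; see Lemma \ref{lem:fluid}. We put $\bar g=(\bar\rho+\bar u\cdot v+\bar\theta\frac{|v|^2-3}{2})\mu$.

Fix any $\vartheta\in(0,\frac14)$ and any $s$ with
\begin{equation}\label{s}
0\le s\le\frac32,\qquad s>\frac{2(\gamma_--2)}{\gamma_-+2}.
\end{equation}
Thus $s=0$ is allowed if $\gamma>-2$, and $s\in[\frac25,\frac32]$ is allowed for every $\gamma$. The size of the data is measured by
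\begin{align*}
[\![g_0]\!]={}&\sum_{|\alpha|+|\beta|\le2}\|e^{\vartheta|v|^2}\pt^\alpha_\beta g_0\|+\|E_0\|+\e^{1/2}\|e^{\vartheta|v|^2}g_0\|_{L^\infty_{x,v}}\\
&+\sup_{0<r\le1}r^{-s}\Big(\int_{|\xi|\le r}\big(|e^{\vartheta|v|^2}\hat g_0|_{L^2}^2+|\hat E_0|^2\big)\dd\xi\Big)^{1/2}.
\end{align*}
For $s=0$ the last term is redundant. If $e^{\vartheta|v|^2}g_0\in L^2_vL^1_x$, it is finite for $s=\frac12$, whatever the total charge. If moreover $\int\rho_0\,\dd x=0$ and $|x|\rho_0\in L^1$, it is finite for $s=\frac32$.

Let $\vartheta(t)=\frac\vartheta2(1+(1+t)^{-\sigma})$, where the small number $\sigma>0$ is fixed in \eqref{sigma}. A \emph{strong solution} is a solution of \eqref{eq:g} such that, on compact time intervals and for $|\alpha|+|\beta|\le2$,
\[
e^{\vartheta(t)|v|^2}\pt^\alpha_\beta g\in C_tL^2_{x,v},\quad \jv e^{\vartheta(t)|v|^2}\pt^\alpha_\beta g\in L^2_{t,x,v},\quad e^{\vartheta(t)|v|^2}g\in L^\infty_{t,x,v},\quad E\in C_tL^2_x .
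\]

\begin{theorem}[Large data]\label{thm1}
Let $-3<\gamma\le1$, and let $M>0$ and $\bar Y_0\in H^1$, $\nabla\cdot\bar w_0=0$, be arbitrary. Let $0<T<T^*$, or let $T=\infty$ if $T^*=\infty$. There are $\e_0>0$ and $C>0$ with the following property. If
\[
[\![g_0]\!]\le M,\qquad\e+\|Y_0-\bar Y_0\|_{H^1}\le\e_0,
\]
then \eqref{eq:g} has a unique strong solution up to time $T$, and $F\ge0$ if $F_0\ge0$. For $t\le T$,
\begin{equation}\label{decay}
\sum_{|\alpha|\le2}(1+t)^{\frac{s+|\alpha|}2}\Big(\|e^{\frac\vartheta2|v|^2}\pt_x^\alpha g\|+\|\pt_x^\alpha E\|\Big)+\e^{\frac12}(1+t)^{\frac34+\frac s2}\|e^{\frac\vartheta2|v|^2}g\|_{L^\infty_{x,v}}\le C .
\end{equation}
Moreover,
\begin{equation}\label{rate}
\begin{split}
&\|e^{\frac\vartheta4|v|^2}(g-\bar g)\|_{L^2(0,T;W^{1,6}_xL^2_v)}+\|E-\bar E\|_{L^2(0,T;W^{1,6})}+\|Y-\bar Y\|_{L^\infty(0,T;H^1)}\\
&\qquad\le C\big(\e^{1/2}+\|Y_0-\bar Y_0\|_{H^1}\big).
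\end{split}
\end{equation}

The exponent $\frac12$ is sharp. Suppose that $g_0$ does not depend on $\e$, that $\bar Y_0=Y_0$, and that $\nabla\cdot u_0\ne0$ or $E_0\ne\nabla(\rho_0+\theta_0)$. Then $\|U-\bar U\|_{L^2(0,T;L^6)}\ge c\,\e^{1/2}$ for some $c>0$ and all small $\e$.
\end{theorem}

For small data there is no restriction on $\e$.

\begin{theorem}[Small data]\label{thm2}
Let $-3<\gamma\le1$. There is $\delta_0>0$ such that, for every $\e\in(0,1]$ and $[\![g_0]\!]\le\delta_0$, the system \eqref{eq:g} has a unique global strong solution. It satisfies \eqref{decay} with right-hand side $C[\![g_0]\!]$. If $\|\bar Y_0\|_{H^1}\le\delta_0$, then $T^*=\infty$, so \eqref{rate} holds with $T=\infty$ once $\e+\|Y_0-\bar Y_0\|_{H^1}$ is small.
\end{theorem}

\begin{remark}\rm
The data of \cite[Theorems 1.1 and 1.2]{WZL} have small $[\![g_0]\!]$ with $s=\frac32$, for every $\vartheta<\frac14$. Compared with those theorems:
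\begin{enumerate}
\item the fluctuation need not be small;
\item the $W^{2,\infty}_{x,v}$ hypothesis is reduced to $L^\infty_{x,v}$, neutrality is dropped, and $F_0-\mu$ may decay like any Gaussian instead of faster than $\sqrt\mu$;
\item weak convergence becomes strong convergence with a sharp rate, and the initial microscopic part need not tend to zero;
\item for $s=\frac32$ the rates $t^{-3/4}$ for $g$ and $t^{-5/4}$ for $\nabla g$ are recovered, while the rates for $\nabla^2g$ and for the $L^\infty$ norm improve from $t^{-5/4}$ to $t^{-7/4}$ and $t^{-3/2}$.
\end{enumerate}
Our bounds carry the weaker velocity weight of our data, and our bounds for velocity derivatives lose a factor $\e^{-1/5}$ per derivative. We do not claim the $W^{2,\infty}_{x,v}$ bounds of \cite{WZL}, or that the rate is sharp for well-prepared data.
\end{remark}

\begin{remark}\rm
Theorem \ref{thm1} gives global solutions with large fluctuations unconditionally in several cases. If $\bar Y_0=0$, then $T^*=\infty$, although $\cP^\perp u_0$, $E_0$ and $n_0$ may be arbitrarily large. If $\bar w_0=0$ and $\bar z_0$ is radial, the force $\bar\rho\nabla\bar\theta$ is a gradient and \eqref{NSFP} is linear. If $\bar z_0=0$, then $\bar w_0$ may be any datum with a global regular Navier--Stokes solution.
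\end{remark}

\subsection{Main Ideas and Innovations}

\subsubsection{An energy inequality of Serrin type}
We prove
\[
\ddt\mathbf E+c\,\cD\lesssim\|U\|_{W^{1,6}}^2\mathbf E
\]
assuming only that $\e^{2/5}$ times the size of the solution is small. This requires one energy for all frequencies in a space where $\cL$ is not symmetric. We take a weight equal to $\mu^{-1/2}$ on a large ball. We then interpolate between two energies according to whether $\e|\xi|$ is small or large (Lemma \ref{lem:lin}). This replaces the splitting into two equations used for weak weights in \cite{Ca,BMM}.

Several ingredients are borrowed. The interaction functional comes from \cite{Guo06,DS}. The time-dependent Gaussian weight, and its interpolation with the collision frequency, come from \cite{DYZ2,XXZ,WZL}. The cubic correction for the heating term $u\cdot E$ is used at order zero in \cite{DYZ1,WZL}; we need it at every order.

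\subsubsection{Velocity derivatives and time decay}
Each $x$-derivative is weighted by $(1+t)^{1/2}$, and each $v$-derivative by a small decreasing factor. Then the commutators with transport and with the force are both absorbed by the dissipation. The $L^\infty_{x,v}$ norm is needed only for the singularity of the kernel at $v=v_*$, and it follows from a single Duhamel formula. Decay is obtained by Schonbek's Fourier splitting \cite{Sch}.

\subsubsection{Dispersion of plasma oscillations}
It remains to control $\|U\|_{L^2_tW^{1,6}}$ by the fluid solution. Using dispersion for this purpose follows Danchin \cite{Da} and Gallagher--Tristani \cite{GT}. The fast part of $U$ solves a Klein--Gordon equation, as in \cite{Guo98,DM}, and the endpoint Strichartz estimate makes it $O(\e^{1/2})$. The slow part solves \eqref{NSFP} up to an error of the same size.

Section \ref{sec:energy} contains the energy estimate and Section \ref{sec:infty} the $L^\infty_{x,v}$ estimate. Section \ref{sec:global} treats the decay and the limit, and proves the theorems.

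\section{Weighted $H^2_{x,v}$ Energy Estimate}\label{sec:energy}

For $a\in[\vartheta/4,\vartheta]$ and $R\ge1$ define
\[
\chi=\exp\big\{-(\tfrac14-a)(|v|^2-R^2)_+\big\},\qquad m=\chi\mu^{-1/2},\qquad\text{so that}\quad e^{a|v|^2}\le m\le C_Re^{a|v|^2}.
\]
We write
\[
\langle f,h\rangle_m=\int m^2f\bar h\,\dd v,\qquad\langle f,h\rangle_*=\int\mu^{-1}f\bar h\,\dd v,\qquad|f|_\nu=|\nu^{1/2}f|_m ,
\]
and $\|\cdot\|_m,\|\cdot\|_\nu$ for the corresponding norms in $(x,v)$. All estimates are uniform in $a$. The symbol $o_R$ denotes a number that tends to zero as $R\to\infty$. Since $\chi=1$ for $|v|\le R$, every polynomial $\pi$ satisfies, uniformly in $R$,
\begin{equation}\label{mom}
\Big|\int\pi h\,\dd v\Big|\lesssim|\jv^{-3}h|_m,\qquad\Big|\int(1-\chi^j)\pi h\,\dd v\Big|\le o_R|\jv^{-3}h|_m\quad(j=1,2).
\end{equation}
In particular, replacing $\langle h,\pi\mu\rangle_m$ by $\langle h,\pi\mu\rangle_*$ costs $o_R|\jv^{-3}h|_m$.

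\begin{lemma}\label{lem:L}
Uniformly in $R$ we have $|\nu^{-1/2}\cL h|_m\lesssim|h|_\nu$. If $R$ is large, then
\begin{equation}\label{coerm}
\re\langle\cL h,h\rangle_m\ge\tfrac12\sigma_0|h|_\nu^2\qquad\text{whenever }\bP h=0 .
\end{equation}
Moreover,
\begin{equation}\label{Kinf}
|e^{a|v|^2}\mathcal Kh(v)|\le\nu(v)\Big(\tfrac14|e^{a|v|^2}h|_{L^\infty}+C|e^{a|v|^2}h|_{L^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathcal Kh=\sum\pm\int\mu(y_*)h(y)\db$, where $(y,y_*)$ runs over $(v',v'_*)$, $(v'_*,v')$ and $(v_*,v)$. In each case $|v|^2-|y|^2=|y_*|^2-|v_*|^2$, and $(v,v_*)\mapsto(y,y_*)$ is an involution preserving $\dd\mathfrak b\,\dd v$. Put
\[
\mathsf e=e^{-a(|v_*|^2+|y_*|^2)},\qquad I(v)=\sum\int\mathsf e\db .
\]
Clearly $I\lesssim\nu$. We claim that $I/\nu\to0$ as $|v|\to\infty$. Indeed, the region $|v_*|>N$ contributes at most $Ce^{-aN^2/2}\nu$. For $|v_*|\le N$, the length $|y_*-v_*|$ equals $|v-v_*|$ times a function of the angle that is positive a.e. Hence $\int e^{-a|y_*|^2}\dd\omega\to0$ uniformly in this region.

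Let $K=\mu^{-1/2}\mathcal K\mu^{1/2}$, so that $Kf=\sum\pm\int\sqrt{\mu(v_*)\mu(y_*)}f(y)\db$. The ratio $\chi(v)/\chi(y)$ is at most $e^{(1/4-a)(|v_*|^2+|y_*|^2)}$, and it equals $1$ if $|v|,|y|\le R$. Therefore
\[
|\langle\chi K\chi^{-1}f,h\rangle_{L^2}|\le\sum\iint\mathsf e\,|f(y)||h(v)|\db\,\dd v ,
\]
and $\chi K\chi^{-1}-K$ obeys the same bound with the integral restricted to $\max\{|v|,|y|\}>R$. By Cauchy--Schwarz and the involution, these two integrals are at most $C$ and $o_R$ times $|\nu^{1/2}f|_{L^2}|\nu^{1/2}h|_{L^2}$, respectively. The first bound gives the boundedness of $\cL$. The second bound and \eqref{coer} give
\[
\re\langle\cL h,h\rangle_m=\re\langle\chi L\chi^{-1}(mh),mh\rangle_{L^2}\ge\sigma_0|\nu^{1/2}(I-P_L)(mh)|^2_{L^2}-o_R|h|_\nu^2 .
\]
If $\bP h=0$, then $|\nu^{1/2}P_L(mh)|_{L^2}\le o_R|h|_\nu$ by \eqref{mom}. This proves \eqref{coerm}.

Finally let $H=e^{a|v|^2}h$. Then $|e^{a|v|^2}\mathcal Kh|\le\sum\int\mathsf e|H(y)|\db$, which gives \eqref{Kinf} for $|v|\ge N$ with $N$ large. Let $|v|\le N$. The region $|v-v_*|>N'$ contributes at most $\frac18\nu|H|_{L^\infty}$ if $N'$ is large. On the remaining region $\dd\mathfrak b$ is a finite measure. Its image under $(v_*,\omega)\mapsto y-v$ is independent of $v$, is rotation invariant, and has an absolutely continuous radial part. It therefore has a density $k\in L^1(\R^3)$, and
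\[
\int k(y-v)|H(y)|\,\dd y\le|k\mathbf 1_{k>N''}|_{L^1}|H|_{L^\infty}+(N''|k|_{L^1})^{1/2}|H|_{L^2}.
\]
Taking $N''$ large completes the proof.
\end{proof}

\begin{lemma}\label{lem:Q}
Fix $R$ and write $\tilde f=e^{\frac78a|v|^2}f$. If $r,r'\in[2,\infty]$ and $\frac1r+\frac1{r'}=\frac12$, then
\begin{equation}\label{Q2}
|\nu^{-1/2}Q(f,h)|_m+|\nu^{-1/2}Q(h,f)|_m\lesssim|f|_m|h|_\nu+\mathbf 1_{\gamma>0}|f|_\nu|h|_m+|\tilde f|_{L^r}|\tilde h|_{L^{r'}} .
\end{equation}
In particular, the left-hand side is $\lesssim|h|_\nu$ if $f$ is a polynomial times $\mu$. Also
\begin{equation}\label{Qinf}
|mQ(f,h)|\lesssim\nu\,|mf|_{L^\infty}|mh|_{L^\infty},
\end{equation}
and \eqref{Qinf} holds for the gain and loss terms separately.
\end{lemma}

\begin{proof}
Put $f_1=e^{a|v|^2}f$ and $h_1=e^{a|v|^2}h$. Conservation of energy gives
\[
e^{a|v|^2}Q(f,h)=\int e^{-a|v_*|^2}\big[f_1(v')h_1(v_*')-f_1(v)h_1(v_*)\big]\db ,
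\]
and \eqref{Qinf} follows. By Cauchy--Schwarz,
\[
|\nu^{-1/2}Q(f,h)|_m^2\lesssim\iint e^{-a|v_*|^2}\big(|f_1(v')h_1(v'_*)|^2+|f_1(v)h_1(v_*)|^2\big)\db\,\dd v .
\]
Every $y\in\{v,v_*,v',v'_*\}$ satisfies $|y-v_*|\le|v-v_*|$.

Consider first $|v-v_*|>1$. If $\gamma\le0$, then $|v-v_*|^\gamma e^{-a|v_*|^2}\lesssim\nu(y)$ for each such $y$. If $\gamma>0$, then $|v-v_*|^\gamma$ is controlled both by $\nu(v)+\nu(v_*)$ and by $\nu(v')+\nu(v'_*)$. The pre-post collisional change of variables gives the first two terms of \eqref{Q2}.

If $|v-v_*|\le1$, then $e^{-a|v_*|^2}\lesssim e^{-a(|v|^2+|v_*|^2)/4}=e^{-a(|v'|^2+|v_*'|^2)/4}$. This region contributes at most
\[
C\iint_{|v-v_*|\le1}|v-v_*|^\gamma|\tilde f(v)|^2|\tilde h(v_*)|^2\dd v_*\dd v\lesssim|\tilde f|_{L^r}^2|\tilde h|_{L^{r'}}^2
\]
by Young's inequality. The same argument applies to $Q(h,f)$.
\end{proof}

\subsection{The Linearized System}

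Let $k=\gamma_-/(2+\gamma_-)<\frac35$, $s_1=\min\{s,\frac12\}$ and $\ell=\frac12+\frac{s_1}4\le\frac58$. Condition \eqref{s} gives $k<\ell$. We can therefore fix $\sigma\in(0,1]$ with
\begin{equation}\label{sigma}
k(1+\sigma)\le\ell,\qquad\tfrac{1+k}2(1+\sigma)\le\tfrac34+\tfrac{s_1}2 .
\end{equation}
From now on $a=\vartheta(t)$. Define
\[
\Lambda^2=\e^{-2}\nu+(1+t)^{-1-\sigma}\jv^2,\qquad d(t)=\inf_v\Lambda^2 .
\]
Taking geometric means of the two terms of $\Lambda^2$, with weights $k$ and $\frac{1+k}2$ on the second term, we get
\begin{equation}\label{Lam}
d(t)\gtrsim\e^{-4/5}(1+t)^{-\ell},\qquad\Lambda^2\gtrsim\e^{-2/5}(1+t)^{-\frac34-\frac{s_1}2}\jv .
\end{equation}
We also use the Fourier multipliers
\[
\Theta=(1+\e^2|\xi|^2)^{-1},\qquad\zeta=|\xi|\Theta^{1/2},\qquad\text{for which}\quad1-\Theta=\e^2\zeta^2,\quad\Theta|\xi|\le\zeta\le\e^{-1}.
\]

For fixed $\xi\ne0$, and omitting hats, consider
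\begin{equation}\label{lin}
\pt_tg+\frac i\e v\cdot\xi\,g-\frac1\e E\cdot v\mu+\frac1{\e^2}\cL g=S,\qquad E=-\frac{i\xi}{|\xi|^2}\rho,\qquad\int S\,\dd v=0 .
\end{equation}
Put $[S]=\sum_{|\beta|\le3}\big(|\int v^\beta S\,\dd v|+|\int\chi^2v^\beta S\,\dd v|\big)$. By \eqref{mom}, $\e[S]\lesssim|\Lambda^{-1}S|_m$.

\begin{lemma}\label{lem:lin}
For a suitable $R$ there is a quadratic form $\cH\sim|U|^2+|n|_m^2$ such that, with $\sD=\zeta^2|U|^2+|\Lambda n|_m^2$, solutions of \eqref{lin} satisfy
\begin{equation}\label{lyap}
\frac12\ddt\cH+c\,\sD\le\re\langle S,n\rangle_m+\Theta\re\langle S,p\rangle_*+C\e[S]\,\sD^{1/2}.
\end{equation}
The constants do not depend on $\e$, $t$ or $\xi$.
\end{lemma}

\begin{proof}
Define
\begin{gather*}
\cH_1=|g|_m^2+|E|^2,\qquad\cH_2=|p|_*^2+|n|_m^2+|E|^2,\\
\mathcal I=\e\Theta\re\Big(\Pi:\overline{i\xi\otimes u}+J\cdot\overline{i\xi\theta}+\tfrac12u\cdot\overline{i\xi\rho}\Big),\qquad
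\cH=(1-\Theta)\cH_1+\Theta\cH_2+\eta_0\mathcal I .
\end{gather*}
For small $\eta_0$, \eqref{mom} gives $\cH\sim|U|^2+|n|_m^2$ uniformly in $R$. Let $\sD_0=\zeta^2|U|^2+\e^{-2}|n|_\nu^2$. In Steps 1 and 2 we take $S=0$ and freeze the weight $m$.

\emph{Step 1. The two energies.} We have $\e\pt_tE=-\cP^\perp u$, $\langle E\cdot v\mu,g\rangle_*=E\cdot\bar u$ and $\langle\cL n,p\rangle_*=0$. (In this proof a bar denotes complex conjugation.) Hence \eqref{mom} and Lemma \ref{lem:L} yield
\[
\tfrac12\pt_t\cH_1+\tfrac12\sigma_0\e^{-2}|n|_\nu^2\le o_R\big(\e^{-2}|n|_\nu|U|+\e^{-1}|E|(|U|+|n|_\nu)\big).
\]
Projecting \eqref{lin} gives
\begin{align*}
\tfrac12\pt_t\cH_2+\e^{-2}\re\langle\cL n,n\rangle_m
=\e^{-1}\re\big(\langle\bP(iv\cdot\xi g),n\rangle_m-\langle iv\cdot\xi p,n\rangle_m-\langle iv\cdot\xi n,p\rangle_*\big).
\end{align*}
The right-hand side vanishes if $m$ is replaced by $*$. It is therefore at most $o_R\e^{-1}|\xi|(|U|+|n|_\nu)|n|_\nu$. Multiply the first estimate by $1-\Theta=\e^2\zeta^2$ and the second by $\Theta$. Using $\Theta|\xi|\le\zeta\le\e^{-1}$, we obtain
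\begin{equation}\label{H12}
\pt_t\big[(1-\Theta)\cH_1+\Theta\cH_2\big]+\sigma_0\e^{-2}|n|_\nu^2\le o_R\sD_0 .
\end{equation}

\emph{Step 2. The interaction functional.} The moments of \eqref{lin} satisfy
\begin{gather*}
\e\pt_t\rho=-i\xi\cdot u,\qquad\e\pt_tu=E-i\xi(\rho+\theta)-i\Pi\xi,\qquad\e\pt_t\theta=-\tfrac23i\xi\cdot(u+J),\\
\e\pt_t\Pi=-i\big(\xi\otimes u+u\otimes\xi-\tfrac23(\xi\cdot u)I\big)+r_1,\qquad\e\pt_tJ=-\tfrac52i\xi\theta+r_2,
\end{gather*}
where $|r_1|+|r_2|\lesssim(|\xi|+\e^{-1})|n|_\nu$. We have $E\cdot\overline{i\xi\rho}=-|\xi|^2|E|^2$ and $\Theta|\xi|(|\xi|+\e^{-1})\le2\e^{-1}\zeta$. Hence
\begin{align*}
\pt_t\mathcal I&\le-\zeta^2\big(\tfrac12|u|^2+\tfrac52|\theta|^2+\tfrac12|\rho|^2+\tfrac12|E|^2-\tfrac12|\rho||\theta|\big)+C\e^{-1}|n|_\nu\sD_0^{1/2}\\
&\le-\tfrac18\zeta^2|U|^2+C\e^{-2}|n|_\nu^2,
\end{align*}
with $C$ independent of $R$. Choose $\eta_0$ small. Together with \eqref{H12} this gives $\pt_t\cH\le-(c-o_R)\sD_0$, with $c>0$ independent of $R$.

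\emph{Step 3. The weight and the source.} Let $\varrho^2=(|v|^2-R^2)_+$. Since $|\varrho p|_m\le o_R|U|$ and $1-\Theta\le\zeta^2$, the time dependence of $m$ contributes
\[
-2|\vartheta'(t)|\big[(1-\Theta)|\varrho g|_m^2+\Theta|\varrho n|_m^2\big]\le-|\vartheta'(t)||\varrho n|_m^2+o_R\zeta^2|U|^2 .
\]
Now fix $R$ large. Then $\e^{-2}\nu+|\vartheta'(t)|\varrho^2\gtrsim\Lambda^2$, which gives the left-hand side of \eqref{lyap}.

The source does not enter the equation for $E$. Its contribution to $\frac12\pt_t\cH$ is
\[
\re\big(\langle S,n\rangle_m+\Theta\langle S,p\rangle_*+(1-\Theta)\langle S,p\rangle_m-\Theta\langle\bP S,n\rangle_m\big)+O\big(\e\zeta[S](|U|+|n|_\nu)\big).
\]
The last three terms are $O(\e[S]\sD^{1/2})$.
\end{proof}

\subsection{The Nonlinear System}

The number $R$ is now fixed. For small constants $\eta,b_0\in(0,1)$ put
\[
\tau=1+\eta t,\qquad b=b_0\e^{1/5}\tau^{-s_1/4},\qquad Z^\alpha_\beta=\tau^{|\alpha|/2}b^{|\beta|}\pt^\alpha_\beta,\qquad Z^\alpha=Z^\alpha_0 .
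\]
For a strong solution on a finite interval $[0,T]$ define
\begin{gather*}
\cE=\sum_{|\alpha|\le2}\|Z^\alpha U\|^2+\sum_{|\alpha|+|\beta|\le2}\|Z^\alpha_\beta n\|_m^2,\qquad
\cD=\sum_{|\alpha|\le2}\|\zeta Z^\alpha U\|^2+\sum_{|\alpha|+|\beta|\le2}\|\Lambda Z^\alpha_\beta n\|_m^2,\\
\cS=\|U\|_{W^{1,6}},\qquad\cN(t)^2=\sup_{[0,t]}\tau^{s_1}\cE+\e\sup_{[0,t]}\|e^{\vartheta(\cdot)|v|^2}g\|_{L^\infty_{x,v}}^2 .
\end{gather*}
Our \emph{a priori} assumption is
\begin{equation}\label{apriori}
\e^{2/5}\cN(T)\le\delta .
\end{equation}
It does not require $\cN$ itself to be small.

\begin{proposition}\label{prop:energy}
Choose $\eta$, then $b_0$, then $\delta$ sufficiently small. Under \eqref{apriori} there is $\mathbf E\sim\cE$ such that, for $j\in\{0,2\}$,
\begin{equation}\label{energy}
\ddt(\tau^j\mathbf E)+c\,\tau^j\cD\le C\cS^2\tau^j\mathbf E+Cj\tau^{j-1}\int_{\tau|\xi|^2\le1}|\hat U|^2\dd\xi .
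\end{equation}
\end{proposition}

Until the end of its proof, dependence of constants on $\eta$ and $b_0$ is shown by subscripts. We first collect some elementary bounds.

Since $|\xi|^2\le\zeta^2(1+\tau|\xi|^2)$, we have
\begin{equation}\label{basic1}
\cS+\sum_{|\alpha|\le1}\|\nabla Z^\alpha U\|\lesssim\cD^{1/2},\qquad\|Z^\alpha_\beta n\|_\nu\le\e\cD^{1/2},\qquad\|Z^\alpha_\beta n\|_m\le d^{-1/2}\cD^{1/2}.
\end{equation}
Sobolev's inequalities and $\|\nabla^3E\|\lesssim\|\nabla^2\rho\|$ give
\begin{equation}\label{basic2}
\|U\|_{L^\infty}+\|mg\|_{L^\infty_xL^2_v}\lesssim\tau^{-3/4}\cE^{1/2},\qquad\|\nabla E\|_{L^\infty}+\|\nabla^2E\|_{L^3}\lesssim\tau^{-1}\cE^{1/2}.
\end{equation}
Also $\eta/\tau\le\min\{\eta,(1+t)^{-1}\}\le\eta^{3/8}(1+t)^{-5/8}$. So \eqref{Lam} and \eqref{apriori} imply
\begin{equation}\label{absorb}
\frac\eta\tau\lesssim\eta^{3/8}\Lambda^2,\qquad\|E\|_{L^\infty}\jv\le C_\eta\delta\Lambda^2,\qquad
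\frac\eta\tau\Big(\cE-\int_{\tau|\xi|^2\le1}|\hat U|^2\dd\xi\Big)\lesssim\eta^{3/8}\cD .
\end{equation}
Finally, for Hilbert-valued functions of $x$ and integers $k_1,k_2\ge0$ with $k_1+k_2\le2$,
\begin{equation}\label{prod}
\big\||f_1||f_2|\big\|\lesssim\|f_1\|_{H^{2-k_1}_x}\|f_2\|_{H^{2-k_2}_x}.
\end{equation}

\begin{lemma}\label{lem:nonlin}
For $|\alpha|+|\beta|\le2$,
\begin{align}
\|Z^\alpha(U\otimes U)\|+\|\nu^{-1/2}Z^\alpha_\beta Q(p,p)\|_m&\lesssim\cS\cE^{1/2},\label{Qpp}\\
\|\nu^{-1/2}Z^\alpha_\beta[Q(g,g)-Q(p,p)]\|_m&\lesssim\e^{1/2}\cN\cD^{1/2}.\label{Qn}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{Qpp} is Moser's product inequality together with $\|U\|_{L^\infty}\lesssim\cS$.

By translation invariance, $Q$ obeys the Leibniz rule in $v$ as well as in $x$. We apply \eqref{Q2} to each resulting term. By \eqref{prod} and \eqref{basic1}, the terms containing $p$ are $\lesssim\cE^{1/2}\e\cD^{1/2}$. So are the first two terms of \eqref{Q2} when both factors are derivatives of $n$.

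It remains to bound the last term of \eqref{Q2} for two such factors. If one factor is $n$ itself, we put it in $L^\infty_{x,v}$ and obtain $\|mn\|_{L^\infty}\e\cD^{1/2}$. Otherwise both factors have the form $Zn$, with $Z$ a first-order scaled derivative, and we put both in $L^4_{x,v}$. Let $\varpi=e^{\frac78a|v|^2}$. Integration by parts in $\int\varpi^4(Zn)^3Zn$ gives
\[
\|\varpi Zn\|_{L^4_{x,v}}^2\lesssim\|\varpi n\|_{L^\infty_{x,v}}\big(\|\varpi Z^2n\|+\|\jv\varpi Zn\|\big)\lesssim\|mn\|_{L^\infty}\e\cD^{1/2}.
\]
Since $\|mn\|_{L^\infty}\lesssim\|mg\|_{L^\infty}\lesssim\e^{-1/2}\cN$, this proves \eqref{Qn}.
\end{proof}

Let $\Sigma=E\otimes E-\frac12|E|^2I$, so that $\rho E=\nabla\cdot\Sigma$. Put $V=(\rho+\theta)I+\Pi-\e\Sigma$. The balance laws of \eqref{eq:g} are
\begin{equation}\label{laws}
\begin{gathered}
\e\pt_t\rho=-\nabla\cdot u,\qquad\e\pt_tE=-\cP^\perp u,\qquad\e\pt_tu=E-\nabla\cdot V,\\
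\e\pt_t\theta=-\tfrac23\nabla\cdot(u+J)+\tfrac23\e\,u\cdot E .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{heating}
u\cdot E=\pt_t\big(\tfrac\e2|u|^2\big)+u\cdot(\nabla\cdot V).
\end{equation}
We split the right-hand side of \eqref{eq:g} into
\[
S_1=\e^{-1}Q(g,g),\qquad S_2=-E\cdot\nabla_vp,\qquad S_3=-E\cdot\nabla_vn .
\]
Here $\bP S_1=\bP S_3=0$, and $\int(1,v,\frac{|v|^2-3}2)S_2\,\dd v=(0,\nabla\cdot\Sigma,u\cdot E)$.

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Call a term \emph{admissible} if it is bounded by
\[
C\cS\cE^{1/2}\cD^{1/2}+C\cS^2\cE+\big(C\eta^{3/8}+C_\eta b_0+C_{\eta,b_0}\delta\big)\cD .
\]
The energy identities below are justified by mollification. Since $E$ is Lipschitz in $x$, Friedrichs' lemma removes the commutators. In this proof $\langle\cdot,\cdot\rangle_m$ includes integration in $x$, and $(\cdot,\cdot)$ is the product of $L^2_x$.

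\emph{Step 1. The force term.} Let $|\alpha|+|\beta|\le2$ and $h=Z^\alpha_\beta n$. Since $|\nabla_vm|\lesssim\jv m$, integration by parts and \eqref{absorb} give $|\langle E\cdot\nabla_vh,h\rangle_m|\le C_\eta\delta\cD$.

In the commutator at least one $x$-derivative falls on $E$. When two do, we use $\|\nabla^2E\|_{L^3}\|m\nabla_vn\|_{L^6_xL^2_v}$. By \eqref{basic1}, \eqref{basic2} and \eqref{Lam},
\[
\big|\langle[Z^\alpha_\beta,E\cdot\nabla_v]n,h\rangle_m\big|\lesssim\frac{\cE^{1/2}}\tau\cdot\frac{\tau^{1/2}}{b}\cdot\frac{\cD}{d}\le C_{\eta,b_0}\e^{3/5}\tau^{s_1/2}\cE^{1/2}\cD .
\]
Thus $\langle Z^\alpha_\beta S_3,Z^\alpha_\beta n\rangle_m$ is admissible.

\emph{Step 2. Spatial derivatives.} Multiply \eqref{lyap} for $\hat g$ by $\tau^{|\alpha|}|\xi^\alpha|^2$, $|\alpha|\le2$, and integrate in $\xi$. The term where $\pt_t$ hits $\tau^{|\alpha|}$ occurs only for $|\alpha|\ge1$, and it is admissible by \eqref{absorb}.

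Since $\Lambda^{-1}\le\e\nu^{-1/2}$, Lemma \ref{lem:nonlin} shows that $S_1$ and $S_2$ contribute admissibly to the first and third terms on the right of \eqref{lyap}. For $S_3$, the first term was treated in Step 1. In the third term we integrate by parts in $v$ and use \eqref{prod}, which gives
\[
\big\|[\widehat{Z^\alpha S_3}]\big\|_{L^2_\xi}\lesssim\|Z^\alpha(En)\|_\nu\lesssim\e\cE^{1/2}\cD^{1/2}.
\]

The second term on the right of \eqref{lyap} becomes
\[
(\Theta Z^\alpha\nabla\cdot\Sigma,Z^\alpha u)+(\Theta Z^\alpha(u\cdot E),Z^\alpha\theta).
\]
Its first part is at most $\|Z^\alpha\Sigma\|\|\zeta Z^\alpha u\|$, which is admissible. Put $\mathcal C_\alpha=\frac\e2(\Theta Z^\alpha|u|^2,Z^\alpha\theta)$. By \eqref{heating}, the second part equals
\begin{equation}\label{cubic}
\ddt\mathcal C_\alpha-\frac{|\alpha|\eta}\tau\mathcal C_\alpha-\frac12\big(Z^\alpha|u|^2,\Theta Z^\alpha\e\pt_t\theta\big)+\big(\Theta Z^\alpha(u\cdot(\nabla\cdot V)),Z^\alpha\theta\big).
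\end{equation}
The second term of \eqref{cubic} is admissible because $\tau^{-1/2}\|Z^\alpha\theta\|\lesssim\cD^{1/2}$ for $|\alpha|\ge1$. The third is admissible because \eqref{laws} gives $\|\Theta Z^\alpha\e\pt_t\theta\|\lesssim\cD^{1/2}+\cS\cE^{1/2}$.

For the fourth term, note that $\e\|E\|_{L^\infty}\lesssim1$. Hence
\[
\|\nabla V\|\lesssim\cD^{1/2},\qquad\|Z^\alpha V\|\lesssim\cE^{1/2},\qquad\|V\|_{L^\infty}\lesssim\cS+\e\cD^{1/2}.
\]
If $\alpha=0$, the fourth term is at most $\|u\|_{L^\infty}\|\nabla V\|\|\theta\|\lesssim\cS\cD^{1/2}\cE^{1/2}$. If $|\alpha|\ge1$, we move one derivative onto $\Theta Z^\alpha\theta$. Moser's inequality then gives the bound
\[
\tau^{|\alpha|/2}\big(\|u\|_{L^\infty}\|\nabla^{|\alpha|}V\|+\|V\|_{L^\infty}\|\nabla^{|\alpha|}u\|\big)\cD^{1/2}\lesssim(\cS+\e\cD^{1/2})\cE^{1/2}\cD^{1/2}.
\]
Both bounds are admissible.

\emph{Step 3. Velocity derivatives.} The microscopic part solves
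\[
\pt_tn+\e^{-1}v\cdot\nabla n+\e^{-2}\cL n=S_1+S_3+G,\qquad
G=\e^{-1}\bP(v\cdot\nabla n)+(I-\bP)(S_2-\e^{-1}v\cdot\nabla p).
\]
Let $|\beta|\ge1$ and $|\alpha|+|\beta|\le2$. Apply $Z^\alpha_\beta$ and take the $m$-product with $h=Z^\alpha_\beta n$. Integration by parts in $v$ shows that $\bP h=0$. So \eqref{coerm} and the decrease of $m$ in time produce the dissipation $c\|\Lambda h\|_m^2$.

The derivative of the factor $\tau^{|\alpha|}b^{2|\beta|}$ is admissible by \eqref{absorb}, since $b$ is nonincreasing. The terms $S_1$ and $S_3$ are admissible by Lemma \ref{lem:nonlin} and Step 1. Three terms remain.

First, in $[\pt_v^\beta,\cL]$ at least one derivative falls on $\mu$. By Lemma \ref{lem:Q} this commutator contributes at most $Cb\cD$.

Second, the commutator with $\e^{-1}v\cdot\nabla$ trades one $v$-derivative for one $x$-derivative. By \eqref{Lam} it contributes at most
\[
C\e^{-1}b\,\tau^{-1/2}d^{-1}\cD\le C_\eta b_0\cD .
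\]

Third, $G$ is a sum of polynomials times $\mu$, with coefficients from $\e^{-1}\nabla(U,\Pi,J)$ and $U\otimes U$. As $|\alpha|\le1$, \eqref{basic1} gives $\|\Lambda^{-1}Z^\alpha_\beta G\|_m\lesssim b(\cD^{1/2}+\cS\cE^{1/2})$.

All three terms are admissible.

\emph{Step 4. Conclusion.} Set
\[
\mathbf E=\sum_{|\alpha|\le2}\Big(\tau^{|\alpha|}\int|\xi^\alpha|^2\cH\,\dd\xi-2\mathcal C_\alpha\Big)+\sum_{|\beta|\ge1,\ |\alpha|+|\beta|\le2}\|Z^\alpha_\beta n\|_m^2 .
\]
Since $|\mathcal C_\alpha|\lesssim\e\cE^{3/2}\le\delta\cE$, we have $\mathbf E\sim\cE$. We have shown that $\ddt\mathbf E+c\cD$ is bounded by admissible terms, with $c$ independent of $\eta$ and $b_0$. By \eqref{absorb},
\[
\frac{2\eta}\tau\mathbf E\le C\eta^{3/8}\cD+\frac C\tau\int_{\tau|\xi|^2\le1}|\hat U|^2\dd\xi .
\]
Young's inequality and the successive choice of $\eta$, $b_0$ and $\delta$ give \eqref{energy}.
\end{proof}

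\section{Weighted $L^\infty_{x,v}$-estimate with Time Decay}\label{sec:infty}

\begin{proposition}\label{prop:infty}
Let $\eta$ and $\delta$ be small, and assume \eqref{apriori}. Then for $0\le j\le\frac32$,
\[
\sup_{[0,T]}\tau^j\|e^{\vartheta(t)|v|^2}g\|_{L^\infty_{x,v}}\lesssim\|e^{\vartheta|v|^2}g_0\|_{L^\infty_{x,v}}+\sup_{[0,T]}\tau^{j-3/4}\cE^{1/2}.
\]
\end{proposition}

\begin{proof}
The function $H=\tau^je^{\vartheta(t)|v|^2}g$ solves
\[
\big(\pt_t+\e^{-1}v\cdot\nabla+E\cdot\nabla_v+\tilde\nu\big)H=\tau^je^{\vartheta(t)|v|^2}\big(\e^{-2}\mathcal Kg+\e^{-1}Q(g,g)+\e^{-1}E\cdot v\mu\big),
\]
where
\[
\tilde\nu=\e^{-2}\nu+|\vartheta'(t)||v|^2-2\vartheta(t)E\cdot v-j\eta/\tau .
\]
Since $\frac12\e^{-2}\nu+|\vartheta'(t)||v|^2\gtrsim\Lambda^2$, \eqref{absorb} gives $\tilde\nu\ge\frac12\e^{-2}\nu$. By \eqref{Kinf}, \eqref{Qinf} and \eqref{basic2}, the right-hand side of the equation is at most
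\[
\e^{-2}\nu\Big[\big(\tfrac14+C\e^{1/2}\cN\big)\|H\|_{L^\infty}+C\tau^{j-3/4}\cE^{1/2}\Big].
\]
The field $E$ is bounded and Lipschitz in $x$, so the characteristics form a measure-preserving flow. Along each of them, $\int_0^t\exp(-\int_{t'}^t\tilde\nu)\,\e^{-2}\nu\,\dd t'\le2$. Duhamel's formula gives
\[
\sup\|H\|_{L^\infty}\le\|H(0)\|_{L^\infty}+(\tfrac12+C\delta)\sup\|H\|_{L^\infty}+C\sup\tau^{j-3/4}\cE^{1/2},
\]
and the middle term is absorbed.
\end{proof}

The constants $\eta,b_0,\delta$ are now fixed so that Propositions \ref{prop:energy} and \ref{prop:infty} both hold. In particular $\tau\sim1+t$.

\section{Global Solutions and Limit to the Incompressible NSFP System}\label{sec:global}

\subsection{Time Decay Estimate of Energy}

\begin{proposition}\label{prop:decay}
There is a nondecreasing function $\Phi$, independent of $\e$ and $T$, with the following property. If $[\![g_0]\!]\le M$ and \eqref{apriori} holds, then
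\begin{equation}\label{bound}
\sup_{[0,T]}\tau^s\cE+\int_0^T\cD\,\dd t+\e\sup_{[0,T]}\tau^{\frac32+s}\|e^{\vartheta(t)|v|^2}g\|_{L^\infty_{x,v}}^2\le M^2\,\Phi\big(M+\|\cS\|_{L^2(0,T)}\big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $X\preceq X'$ if $X\le CX'$, where $C$ is a nondecreasing function of $M+\|\cS\|_{L^2(0,T)}$. Gr\"onwall's inequality in \eqref{energy} with $j=0$ gives
\begin{equation}\label{step0}
\sup\cE+\int_0^T\cD\,\dd t\preceq M^2 .
\end{equation}

\emph{Step 1. A bound at each frequency.} We apply Lemma \ref{lem:lin} at fixed $\xi$ and estimate the sources in $L^1_x$. Sobolev's embedding in $v$ gives $\|\tilde n\|_{L^2_xL^\infty_v}\lesssim b^{-2}\cE^{1/2}$. So \eqref{Q2} with $(r,r')=(\infty,2)$ yields
\[
|\Lambda^{-1}(\hat S_1+\hat S_2)|_m\lesssim\cE+\e b^{-2}(\cE\cD)^{1/2}.
\]
Also
\[
|\Lambda^{-1}\hat S_3|_m\lesssim d^{-1/2}\|E\|\|\nabla_vn\|_m\lesssim(bd)^{-1}(\cE\cD)^{1/2}.
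\]
Both $\e b^{-2}$ and $(bd)^{-1}$ are $\lesssim\e^{3/5}\tau^{(1+s_1)/2}$.

We treat $\Theta\langle\hat S_2,\hat p\rangle_*$ with \eqref{heating}, as in \eqref{cubic}. Here we use
\[
|\hat\Sigma|+|\widehat{|u|^2}|\lesssim\cE,\qquad\Theta|\e\pt_t\hat\theta|\lesssim\sD^{1/2}+\cE,\qquad|\widehat{u\cdot(\nabla\cdot V)}|\lesssim(\cE\cD)^{1/2}.
\]
After absorbing $\sD$ we find
\[
\ddt\Big(\cH-\e\Theta\re\widehat{|u|^2}\,\overline{\hat\theta}\Big)\lesssim\cE^2+\e^{6/5}\tau^{1+s_1}\cE\cD+(\cE\cD\cH)^{1/2}.
\]
Integrate in time, take the supremum, and apply Young's inequality. This gives $\cH(t,\xi)\lesssim\cH(0,\xi)+\mathcal G(t)$, where
\[
\mathcal G(t)=\sup_{[0,t]}\cE^2+\int_0^t\cE^2+\e^{6/5}\int_0^t\tau^{1+s_1}\cE\cD+\Big(\int_0^t(\cE\cD)^{1/2}\Big)^2 .
\]

\emph{Step 2. Iteration.} By Step 1 and the definition of $[\![g_0]\!]$,
\[
\int_{\tau|\xi|^2\le1}|\hat U|^2\dd\xi\lesssim M^2\tau^{-s}+\tau^{-3/2}\mathcal G .
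\]
Suppose that $\mathcal G\preceq M^2\tau^{j'}$ with $j'\ge0$. Then \eqref{energy} with $j=2$ gives
\begin{equation}\label{iter}
\tau^2\cE(t)+\int_0^t\tau^2\cD\preceq M^2\tau^{2-s'},\qquad s'=\min\{s,\tfrac32-j'\}.
\end{equation}
Assumption \eqref{apriori} implies $\e^{6/5}\tau^{s_1}\cE\le1$. With \eqref{step0} this gives $\mathcal G\preceq M^2\tau$. Hence \eqref{iter} holds with $s'=s_1$, which suffices if $s\le\frac12$.

Let $s>\frac12$. By Cauchy--Schwarz, the last two terms of $\mathcal G$ are $\lesssim\int_0^t\tau^{3/2}\cE\cD$. We sum \eqref{iter} over dyadic ranges of $\tau$. With $s'=\frac12$ this gives $\mathcal G\preceq M^2\tau^{1/2}$, so \eqref{iter} holds with $s'=\min\{s,1\}$. If $s>1$, the same summation with $s'=1$ gives $\mathcal G\preceq M^2$, so \eqref{iter} holds with $s'=s$.

Proposition \ref{prop:infty} with $j=\frac34+\frac s2$ now bounds the last term of \eqref{bound}.
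\end{proof}

\subsection{Convergence to the Fluid Solution}\label{sec:limit}

Let $\Omega=(1-\frac53\Delta)^{1/2}$. The constraints in \eqref{NSFP} say that $\bar U=\mathcal U\bar Y$, where
\[
\mathcal U(w,z)=\big(\Delta\varphi,\ w,\ (1-\Delta)\varphi,\ \nabla\varphi\big),\qquad\varphi=\tfrac23\Omega^{-2}z .
\]
Thus $\bar\theta=\mathcal M\bar z$, where $\mathcal M=\frac23(1-\Delta)\Omega^{-2}$ has symbol in $[\frac25,\frac23]$. The system \eqref{NSFP} becomes
\begin{equation}\label{fluid}
\pt_t\bar Y+\mathcal A\bar Y=\nabla\cdot\mathcal B(\bar Y,\bar Y),
\end{equation}
with
\[
\mathcal AY=\big(-\lambda\Delta w,\,-\tfrac52\kappa\Delta\mathcal Mz\big),\qquad
\nabla\cdot\mathcal B(Y,Y)=-\big(\cP\nabla\cdot(w\otimes w-\nabla\varphi\otimes\nabla\varphi),\ \nabla\cdot(wz)\big).
\]
The bilinear map $\mathcal B$ is built from products and Mikhlin multipliers. We shall use
\begin{equation}\label{prod2}
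\|f_1f_2\|_{H^1}\lesssim\|f_1\|_{W^{1,6}}\|f_2\|_{H^1},
\end{equation}
which therefore also holds for $\mathcal B$, in either order of its arguments.

\begin{lemma}\label{lem:fluid}
System \eqref{fluid} is locally well posed in $H^1$, and $T^*=\infty$ if $\|\bar Y_0\|_{H^1}$ is small. For $T$ as in Theorem \ref{thm1}, $\bar U\in L^2(0,T;W^{1,6})$.
\end{lemma}

\begin{proof}
Since $\|\mathcal B(Y,Y)\|_{H^1}\lesssim\|Y\|_{H^1}^{3/2}\|Y\|_{H^2}^{1/2}$, the usual contraction argument for Navier--Stokes in $C_tH^1\cap L^2_tH^2$ applies. Using $\|\bar E\|_{H^1}\lesssim\min\{\|\bar z\|,\|\nabla\bar z\|\}$, we obtain
\begin{gather*}
\ddt\|\bar z\|^2+c\|\nabla\bar z\|^2\le0,\qquad\ddt\|\bar w\|^2+c\|\nabla\bar w\|^2\lesssim\|\bar z\|^2\|\nabla\bar z\|^2,\\
\ddt\|\nabla\bar Y\|^2+c\|\nabla^2\bar Y\|^2\le C(\|\bar Y\|\|\nabla\bar Y\|)^{1/2}\|\nabla^2\bar Y\|^2 .
\end{gather*}
The first line bounds $\bar Y$ in $L^\infty_tL^2$ and $\nabla\bar Y$ in $L^2_tL^2$. Suppose that $\|\nabla\bar Y(t_0)\|\sup_t\|\bar Y\|$ is small at some time $t_0$. Then the second line shows that the solution is global, with $\nabla^2\bar Y\in L^2(t_0,\infty;L^2)$. For small data we take $t_0=0$. If $T^*=\infty$, such a $t_0$ exists because $\nabla\bar Y\in L^2(0,\infty;L^2)$. Finally, $\|\bar U\|_{W^{1,6}}\lesssim\|\nabla\bar Y\|_{H^1}$.
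\end{proof}

\begin{proposition}\label{prop:conv}
Let $g$ be a strong solution on $[0,T]$, $T<T^*$, which satisfies \eqref{apriori}. Assume that
\[
\cN(T)^2+\int_0^T\cD\,\dd t\le K^2,\qquad\|\bar U\|_{L^2(0,T;W^{1,6})}\le K .
\]
Then, with $C_K$ independent of $T$ and $\e$,
\[
\|U-\bar U\|_{L^2(0,T;W^{1,6})}+\|Y-\bar Y\|_{L^\infty(0,T;H^1)}\le C_K\big(\e^{1/2}+\|Y_0-\bar Y_0\|_{H^1}\big).
\]
\end{proposition}

In the rest of this subsection constants may depend on $K$, and time norms are taken over $(0,T)$. By \eqref{basic1} and \eqref{Qpp},
\begin{equation}\label{Kbounds}
\|U\|_{L^\infty_tH^2}+\|\zeta U\|_{L^2_tH^2}+\|\nabla U\|_{L^2_tH^1}+\|U\otimes U\|_{L^2_tH^2}+\e^{-1}\|(\Pi,J)\|_{L^2_tH^2}\lesssim1 .
\end{equation}
We first estimate the fast variables
\[
\Xi=E-\nabla(\rho+\theta),\qquad W=\cP^\perp u+i\Omega^{-1}\Xi .
\]
Let $U'=U-\mathcal UY$. Its components satisfy $\theta'=\frac23\rho'$ and $\rho'=\nabla\cdot E'$, and $E'$ is a gradient. Hence $\Xi=E'-\frac53\nabla\rho'=\Omega^2E'$, and
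\begin{equation}\label{Uprime}
u'=\re W,\qquad E'=\Omega^{-1}\im W,\qquad\tfrac32\theta'=\rho'=\nabla\cdot\Omega^{-1}\im W,\qquad\nabla\theta'=\tfrac23\Delta\Omega^{-2}\Xi .
\end{equation}

\begin{lemma}\label{lem:disp}
Under the assumptions of Proposition \ref{prop:conv}, $\|W\|_{L^2_tW^{1,6}}+\|U-\mathcal UY\|_{L^2_tW^{1,6}}\lesssim\e^{1/2}$.
\end{lemma}

\begin{proof}
From \eqref{laws},
\begin{equation}\label{fast}
\e\pt_t\cP^\perp u=\Xi-\cP^\perp\nabla\cdot(\Pi-\e\Sigma),\qquad\e\pt_t\Xi=-\Omega^2\cP^\perp u+\tfrac23\nabla(\nabla\cdot J-\e\,u\cdot E).
\end{equation}
Together with \eqref{Kbounds}, this gives
\begin{equation}\label{KG}
\pt_tW+\frac i\e\Omega W=N,\qquad\big\||\nabla|^{-1}N\big\|_{L^2_tH^2}+\|\zeta W\|_{L^2_tH^2}+\|W(0)\|_{H^2}\lesssim1 .
\end{equation}
We use the endpoint Strichartz estimate for the Klein--Gordon equation in $\R^3$ \cite{KT,MNO,DF}:
\[
\|e^{-it(1-\Delta)^{1/2}}f\|_{L^2(\R;L^6)}\lesssim\|f\|_{H^{5/6}} .
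\]
After rescaling $x$ and $t$, it gives $\|e^{-it\Omega/\e}f\|_{L^2(\R;W^{1,6})}\lesssim\e^{1/2}\|f\|_{H^2}$.

Let $W_j$ and $N_j$, $j\in\mathbb Z$, be the Littlewood--Paley pieces at frequency $2^j$. If $2^j>\e^{-1}$, then $\|W_j\|_{W^{1,6}}\lesssim\|W_j\|_{H^2}\lesssim\e\|\zeta W_j\|_{H^2}$.

Let $2^j\le\e^{-1}$, so that $\zeta\sim2^j$ on the support of $\hat W_j$. Cut $[0,T]$ into consecutive intervals $I_0,I_1,\dots$ of length $2^{-2j}$; the last one may be shorter. Put $t_0=0$ and $I_{-1}=\emptyset$. For $l\ge1$ choose $t_l\in I_{l-1}$ with $\|W_j(t_l)\|_{H^2}\le2^j\|W_j\|_{L^2(I_{l-1};H^2)}$. Duhamel's formula from $t_l$, Minkowski's inequality and Cauchy--Schwarz in time give
\[
\|W_j\|_{L^2(I_l;W^{1,6})}\lesssim\e^{1/2}\Big(\|W_j(t_l)\|_{H^2}+2^{-j}\|N_j\|_{L^2(I_{l-1}\cup I_l;H^2)}\Big).
\]
Squaring and summing over $l$, we get
\[
\|W_j\|_{L^2_tW^{1,6}}^2\lesssim\e\Big(\|W_j(0)\|_{H^2}^2+\|\zeta W_j\|_{L^2_tH^2}^2+\big\||\nabla|^{-1}N_j\big\|_{L^2_tH^2}^2\Big).
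\]
Since $\|W\|_{W^{1,6}}^2\lesssim\sum_j\|W_j\|_{W^{1,6}}^2$, the bound for $W$ follows from \eqref{KG}. The bound for $U-\mathcal UY$ follows from \eqref{Uprime} and Mikhlin's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
\emph{Step 1. Transport coefficients.} Use Lemma \ref{lem:L} with $a=\vartheta/4$, and let $m_0$ be the corresponding weight. The form $\langle\cL h,h'\rangle_{m_0}$ is bounded and coercive on $\{\bP h=0\}$ with the norm $|\nu^{1/2}h|_{m_0}$. By the Lax--Milgram theorem there are functions $\hat A,\hat B$, of the form $m_0^2h'$, such that
\[
\int\hat A\,\cL h\,\dd v=\int Ah\,\dd v,\qquad\int\hat B\,\cL h\,\dd v=\int Bh\,\dd v,\qquad e^{-\vartheta|v|^2/3}(\hat A,\hat B)\in L^2 .
\]
(Here the hats do not denote Fourier transforms.) Subtracting collision invariants, we arrange $\bP(\hat A\mu)=\bP(\hat B\mu)=0$. These are the usual solutions of $\cL(\hat A\mu)=A\mu$ and $\cL(\hat B\mu)=B\mu$. We set
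\[
\lambda=\tfrac1{10}\int A:\hat A\,\mu\,\dd v,\qquad\kappa=\tfrac2{15}\int B\cdot\hat B\,\mu\,\dd v .
\]
Rotation invariance and the identity $Q(p,p)=\frac12\cL(p^2/\mu)$ give the classical formulas \cite{BGL}
\begin{align*}
\int\hat A\,[Q(p,p)-v\cdot\nabla p]\,\dd v&=u\otimes u-\tfrac13|u|^2I-\lambda\big(\nabla u+\nabla u^{T}-\tfrac23(\nabla\cdot u)I\big)=:\Pi_0,\\
\int\hat B\,[Q(p,p)-v\cdot\nabla p]\,\dd v&=\tfrac52u\theta-\tfrac52\kappa\nabla\theta .
\end{align*}

\emph{Step 2. The fluxes.} Integrate \eqref{eq:g} against $\e(\hat A,\hat B)$. This expresses $\e^{-1}(\Pi,J)$ as the sum of the two expressions above, the term $-\e\pt_t\int(\hat A,\hat B)n\,\dd v$, and
\[
\int(\hat A,\hat B)\big[Q(g,g)-Q(p,p)-v\cdot\nabla n-\e E\cdot\nabla_vg\big]\dd v .
\]
The $H^1$ norm of the last integral is
\[
\lesssim\e^{1/2}\cN\cD^{1/2}+\e\cD^{1/2}+\e b^{-1}\cS\cE^{1/2},
\]
by \eqref{Qn} and \eqref{prod2}. Since $\e b^{-1}\cE^{1/2}\lesssim\e^{4/5}\cN$, this integral is $O(\e^{1/2})$ in $L^2_tH^1$.

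The fast part $\theta'=\theta-\mathcal Mz$ need not be small in $L^2_t\dot H^1$. However, \eqref{Uprime}, \eqref{fast} and \eqref{Kbounds} show that
\[
\nabla\theta'=\e\pt_t\big(\tfrac23\Delta\Omega^{-2}\cP^\perp u\big)+O_{L^2_tH^1}(\e).
\]
Put $J_0=\frac52u\theta-\frac52\kappa\nabla\mathcal Mz$ and
\[
\mathsf a=(\mathsf a_1,\mathsf a_2)=\Big(\int\hat An\,\dd v,\ \int\hat Bn\,\dd v+\tfrac53\kappa\Delta\Omega^{-2}\cP^\perp u\Big).
\]
We have shown that $\e^{-1}(\Pi,J)=(\Pi_0,J_0)-\e\pt_t\mathsf a+O_{L^2_tH^1}(\e^{1/2})$.

Since $1-\Theta\le\e\zeta\le\e|\xi|$, \eqref{Kbounds} shows that $(1-\Theta)[\e^{-1}(\Pi,J)-(\Pi_0,J_0)]$ is $O(\e)$ in $L^2_tH^1$. Applying $\Theta$ to the preceding identity, we conclude that
\begin{equation}\label{flux}
\e^{-1}(\Pi,J)=(\Pi_0,J_0)-\e\pt_t\Theta\mathsf a+O_{L^2_tH^1}(\e^{1/2}).
\end{equation}

\emph{Step 3. The slow equation.} By \eqref{laws} and \eqref{heating},
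\begin{gather*}
\pt_tw=-\cP\nabla\cdot(\e^{-1}\Pi-\Sigma),\qquad
\pt_t\big(z-\tfrac\e2|u|^2\big)=-\e^{-1}\nabla\cdot J+\nabla\cdot\big(w(\rho+\theta)\big)+\mathcal R',\\
\mathcal R'=\cP^\perp u\cdot\nabla(\rho+\theta)+u\cdot\big(\nabla\cdot(\Pi-\e\Sigma)\big).
\end{gather*}
Lemma \ref{lem:disp} gives $\|\cP^\perp u\|_{L^2_tL^\infty}\lesssim\e^{1/2}$. With \eqref{Kbounds}, it follows that
\[
\|\mathcal R'\|_{L^1_tL^2}+\|\mathcal R'\|_{L^2_tL^2}\lesssim\e^{1/2}.
\]
Define the corrector
\[
\mathsf c=\e\big(\Theta\cP\nabla\cdot\mathsf a_1,\ \Theta\nabla\cdot\mathsf a_2+\tfrac12|u|^2\big).
\]
Since $\|\mathsf a\|_{L^\infty_tH^2}+\|\zeta\mathsf a\|_{L^2_tH^2}\lesssim1$, we have $\|\mathsf c\|_{L^\infty_tH^1}+\|\nabla\mathsf c\|_{L^2_tH^1}\lesssim\e$.

Now insert \eqref{flux}, and note that $\frac52u\theta-w(\rho+\theta)=wz+\frac52\theta\cP^\perp u$. In the quadratic terms, replace $U$ by $\mathcal UY$. By \eqref{prod2} and Lemma \ref{lem:disp}, this costs $O(\e^{1/2})$ in $L^2_tH^1$. We arrive at
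\[
\pt_t(Y-\mathsf c)+\mathcal A(Y-\mathsf c)=\nabla\cdot\big(\mathcal B(Y,Y)+\mathcal R\big)+(0,\mathcal R'),\qquad\|\mathcal R\|_{L^2_tH^1}\lesssim\e^{1/2}.
\]

\emph{Step 4. Stability.} Let $X=Y-\mathsf c-\bar Y$. Then
\[
\mathcal B(Y,Y)-\mathcal B(\bar Y,\bar Y)=\mathcal B(Y,X+\mathsf c)+\mathcal B(X+\mathsf c,\bar Y).
\]
Subtract \eqref{fluid} and take the $H^1$ product with $X$. By \eqref{prod2},
\begin{align*}
\ddt\|X\|_{H^1}^2+c\|\nabla X\|_{H^1}^2\lesssim{}&\big(\|Y\|_{W^{1,6}}^2+\|\bar Y\|_{W^{1,6}}^2\big)\big(\|X\|_{H^1}^2+\e^2\big)\\
&+\|\mathcal R\|_{H^1}^2+\|\mathcal R'\|^2+\|\mathcal R'\|\|X\| .
\end{align*}
The first bracket has time integral $\lesssim1$. Gr\"onwall's inequality yields
\[
\|X\|_{L^\infty_tH^1}+\|\nabla X\|_{L^2_tH^1}\lesssim\e^{1/2}+\|Y_0-\bar Y_0\|_{H^1}.
\]
Finally, $U-\bar U=(U-\mathcal UY)+\mathcal U(X+\mathsf c)$, and Lemma \ref{lem:disp} completes the proof.
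\end{proof}

\subsection{Proof of the Main Theorems}

\begin{lemma}\label{lem:local}
Fix $\e$, and let $[\![g_0]\!]<\infty$. Then \eqref{eq:g} has a unique maximal strong solution. The function $\cN$ is continuous, and it is unbounded if the lifespan is finite. If $F_0\ge0$, then $F\ge0$.
\end{lemma}

\begin{proof}
We start from an arbitrary time $t_0$ and work on $[t_0,t_0+T_1]$ with $T_1\le1$. There $|\vartheta'(t)|\ge\lambda_0>0$. Constants may depend on $\e$ and on an upper bound for $t_0$. Let $m_1=e^{\vartheta(t)|v|^2}$. We use the sum of the norms in the definition of a strong solution.

Starting from $g^0=0$, solve along characteristics
\[
\big(\pt_t+\e^{-1}v\cdot\nabla+E^j\cdot\nabla_v\big)g^{j+1}=\e^{-1}E^j\cdot v\mu-\e^{-2}\cL g^j+\e^{-1}Q(g^j,g^j)=:S^j,
\]
with the given data at $t_0$. The scheme conserves mass. Hence $\e\pt_tE^{j+1}=-\cP^\perp u^{j+1}$, which controls $E^{j+1}$ in $L^2$.

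Suppose that $g^j$ has norm at most $K$. Then $E^j$ is bounded in $H^3$. The proof of Lemma \ref{lem:nonlin} gives, for $|\alpha|+|\beta|\le2$,
\[
\|\jv^{-1/2}m_1\pt^\alpha_\beta S^j\|\le C_K\Big(1+\sum_{|\alpha'|+|\beta'|\le2}\|\jv^{1/2}m_1\pt^{\alpha'}_{\beta'}g^j\|\Big),\qquad|m_1S^j|\le C_K\jv .
\]
By interpolation, the first right-hand side is at most $C_KT_1^{1/4}$ in $L^2_t$. The decrease of $m_1$ supplies the damping $\lambda_0|v|^2$. Up to a constant $C_K$, this dominates every term growing like $\jv$.

The $H^2$ energy estimate, with the commutators treated as in Section \ref{sec:energy}, therefore bounds the $L^2$-based norms of $g^{j+1}$ by $Ce^{C_KT_1}(\text{data}+C_KT_1^{1/4})$. Along characteristics, Cauchy--Schwarz gives
\begin{equation}\label{short}
\int_{t_0}^t\exp\Big(-\frac{\lambda_0}2\int_{t'}^t\jv^2\Big)\jv\,\dd t'\le(T_1/\lambda_0)^{1/2},
\end{equation}
and hence
\begin{equation}\label{shortinf}
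\|m_1g^{j+1}(t)\|_{L^\infty}\le e^{C_KT_1}\big(\|m_1g(t_0)\|_{L^\infty}+C_KT_1^{1/2}\big).
\end{equation}
So the iterates stay in a ball if $T_1$ is small in terms of the norm of the data.

For the difference $(h,E_h)$ of two iterates, use \eqref{Q2} with $h$ in $L^2$, together with
\[
\|m_1E_h\cdot\nabla_vg^j\|\le\|E_h\|_{L^6}\|m_1\nabla_vg^j\|_{L^3_xL^2_v}\le C_K\|m_1h\| .
\]
The same energy estimate gives a contraction, for small $T_1$, in the norm
\[
\sup_t\big(\|m_1h\|+\|E_h\|\big)+\|\jv m_1h\|_{L^2_{t,x,v}} .
\]
It also gives uniqueness. The limit inherits the uniform bounds. It is continuous in the weighted $H^2$ space, by weak continuity and the energy identity.

Estimate \eqref{shortinf}, applied to the solution from any initial time, shows that the running supremum of $\|m_1g\|_{L^\infty}$ is continuous. Hence so is $\cN$. On bounded time intervals $\cN$ controls the norms that determine $T_1$, which gives the continuation criterion.

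Finally, let $F(t_0)\ge0$ and let $F_-$ be the negative part of $F$. The loss term of $Q(F,F)$ is $F$ times a function that is $O(\nu)$. The gain term satisfies $Q_+(F,F)\ge-Q_+(F_-,|F|)-Q_+(|F|,F_-)$. Duhamel's formula, \eqref{Qinf} and \eqref{short} give
\[
\sup_t\|m_1F_-\|_{L^\infty}\le C_KT_1^{1/2}\sup_t\|m_1F_-\|_{L^\infty}.
\]
Hence $F_-=0$ for small $T_1$, and we iterate in time.
\end{proof}

We enlarge $\Phi$, if necessary, so that $\cN(0)\le M\Phi(M)$ whenever $[\![g_0]\!]\le M$.

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1. Existence, decay and convergence.} By Lemma \ref{lem:fluid}, $K_0=\|\bar U\|_{L^2(0,T;W^{1,6})}$ is finite. Put
\[
K=K_0+M\Phi(M+K_0+1).
\]
Let $C_K$ be the constant of Proposition \ref{prop:conv}. Choose $\e_0\le1$ so that $2K\e_0^{2/5}\le\delta$ and $C_K(\e_0^{1/2}+\e_0)\le\frac12$.

Let $T_\e$ be the supremum of the times $t\le T$ such that the solution exists on $[0,t]$ and
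\[
\cN(t)\le2K,\qquad\|\cS\|_{L^2(0,t)}\le K_0+1 .
\]
By Lemma \ref{lem:local}, $T_\e>0$. For $t<T_\e$, assumption \eqref{apriori} holds on $[0,t]$. Proposition \ref{prop:decay} then gives $\cN(t)^2+\int_0^t\cD\le K^2$. Proposition \ref{prop:conv} gives in turn $\|\cS\|_{L^2(0,t)}\le K_0+\frac12$. Both bounds are strictly improved. By Lemma \ref{lem:local}, $T_\e=T$, and the solution extends to $t=T$ if $T$ is finite.

Estimate \eqref{decay} follows from \eqref{bound}. Since $e^{\vartheta|v|^2/4}\lesssim\nu^{1/2}m$, \eqref{basic1} gives
\[
\|e^{\vartheta|v|^2/4}n\|_{L^2(0,T;H^2_xL^2_v)}\lesssim\e K .
\]
Together with Proposition \ref{prop:conv}, this proves \eqref{rate}.

\emph{Step 2. Sharpness.} Under the stated assumptions, $W_0=W(0)$ is nonzero and independent of $\e$. By \eqref{KG}, for $0\le t\le\e$,
\[
\|W(t)-e^{-it\Omega/\e}W_0\|_{H^1}\le\|N\|_{L^1(0,\e;H^1)}\le C\e^{1/2}.
\]
Therefore
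\[
\|W\|_{L^2(0,\e;L^6)}\ge\e^{1/2}\Big(\|e^{-it\Omega}W_0\|_{L^2(0,1;L^6)}-C\e^{1/2}\Big)\ge c\,\e^{1/2}
\]
for small $\e$. The linear map $U\mapsto W$ is bounded on $L^6$ and annihilates $\bar U$. Hence $\|W\|_{L^6}\lesssim\|U-\bar U\|_{L^6}$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $M=[\![g_0]\!]\le\delta_0\le1$. As long as $\cN(t)\le\delta$ and $\|\cS\|_{L^2(0,t)}\le1$, assumption \eqref{apriori} holds for every $\e\in(0,1]$. Then \eqref{bound} and \eqref{basic1} give
\[
\cN(t)+\|\cS\|_{L^2(0,t)}\le CM\Phi(2).
\]
For small $\delta_0$ this strictly improves both conditions. By Lemma \ref{lem:local} the solution is global, and \eqref{bound} gives \eqref{decay} with right-hand side $CM$. The last assertion follows from Lemma \ref{lem:fluid} and Theorem \ref{thm1}.
\end{proof}

\end{document}
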